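# Quillen stratification for finite EI categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu proved a Quillen stratification for modules over transporter categories. We prove one for every finite EI category, for both ordinary and Hochschild cohomology, although these rings need not be Noetherian. We deduce a necessary and sufficient condition for either ring to be finitely generated modulo nilpotents. We also show that an EI category algebra satisfies the condition (Fg) if and only if it is Gorenstein. In that case we describe the completion of $\operatorname{Ext}^*(M,N)$ at every point, and determine when the Hochschild variety of the principal block agrees with the ordinary variety.

## 1. Introduction

Throughout, $k$ is algebraically closed of characteristic $p>0$, and representations are finite-dimensional. Let $\mathcal C$ be a finite EI category: it has finitely many morphisms and every endomorphism is invertible. Put $G_x=\operatorname{Aut}(x)$.

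Let $H(\mathcal C)$ and $HH(\mathcal C)$ denote $H^*(\mathcal C,k)$ and $HH^*(k\mathcal C)$ if $p=2$, and their even parts if $p$ is odd. For a $k\mathcal C$-module $M$ there are ring maps
$$H(\mathcal C)\to HH(\mathcal C)\to \operatorname{Ext}^*_{k\mathcal C}(M,M).$$
Their composite is tensoring with $M$ [X1, Theorem 3.4.2]. Taking $M$ to be the trivial module $\underline k$ gives a retraction of the first map.

### 1.1. Previous results

For finite groups, Quillen [Q] stratified the spectrum of the cohomology ring, and Avrunin and Scott [AS] stratified the varieties of modules. Linckelmann [L1] treated block varieties. Pakianathan and Witherspoon [PW] treated the Hochschild cohomology of blocks, and Linckelmann [L2] proved that the Hochschild and block varieties are isomorphic. Duflot [Du] expressed localizations of equivariant cohomology rings in terms of centralizers.

For the transporter category $G\propto\mathcal P$ of a finite $G$-poset, Xu stratified the ordinary support variety of any module [X1, Theorem 5.1.5]. He also established **(Fg)**: Hochschild cohomology is Noetherian and every $\operatorname{Ext}^*(M,N)$ is finitely generated over it. His proofs use the ambient group $G$ to apply Quillen's theorems on equivariant cohomology. He left open when the Hochschild and ordinary varieties agree in the principal block [X1, §4.1].

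For general $\mathcal C$, both rings can fail to be finitely generated modulo nilpotents. This is Xu's counterexample [X2] to a conjecture of Snashall and Solberg [SS], after which Snashall [Sn] raised the problem of deciding when finite generation holds. Xu [X3] computed the Balmer spectrum of $D^b(k\mathcal C)$, which differs from the cohomological spectrum already for posets. Wang [W, Proposition 5.1 and §4] proved that $k\mathcal C$ is Gorenstein if and only if:

> **(G)** For every $\alpha:x\to y$, the stabilizers of $\alpha$ in $G_x$ and in $G_y$ have order prime to $p$.

Condition (G) holds whenever all morphisms are monic and epic. In particular, it holds for transporter categories.

### 1.2. Notation

The letters $E,E'$ denote finite elementary abelian $p$-groups, possibly trivial. Put
$$V_E=k\otimes_{\mathbb F_p}E,\qquad V_E^+=V_E\setminus\bigcup_{E'<E}V_{E'}.$$
Then $H(E)_{\rm red}=k[V_E]$, naturally in $E$. For a $kE$-module $U$, let $V_E(U)\subseteq V_E$ be its support variety, with $V_E(0)=\emptyset$.

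Let $\mathcal C^E$ be the category of functors $E\to\mathcal C$. Its objects are homomorphisms $\rho:E\to G_x$. Given another object $\rho':E\to G_y$, the group $E$ acts on $\mathcal C(x,y)$ by $\alpha\mapsto\rho'(g)\alpha\rho(g)^{-1}$. The fixed points are the morphisms $\rho\to\rho'$.

An element $z$ of the centre $Z(k\mathcal C^E)$ is a family $z_\rho\in kC_{G_x}(\rho E)$ with $z_{\rho'}\alpha=\alpha z_\rho$ for all $\alpha:\rho\to\rho'$. We use two sets of central idempotents:

* $\Pi(E)$, the connected components $c$ of $\mathcal C^E$, each identified with $\sum_{\rho\in c}1_\rho$;
* $\mathrm{Bl}(E)$, the block idempotents of $k\mathcal C^E$.

**From now on, $(S,R)$ is either $(\Pi,H(\mathcal C))$ or $(\mathrm{Bl},HH(\mathcal C))$.**

For a finite $E$-set $\Omega$, let $\operatorname{pr}:k\Omega\to k\Omega^E$ delete the non-fixed basis elements. A homomorphism $\phi:E'\to E$ gives a Brauer map
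$$\operatorname{Br}_\phi:Z(k\mathcal C^{E'})\to Z(k\mathcal C^E),\qquad \operatorname{Br}_\phi(z)_\rho=\operatorname{pr}(z_{\rho\phi}).$$
This is an algebra map, functorial in $\phi$, because $z_{\rho\phi}$ is $E$-invariant and $\operatorname{pr}$ is multiplicative on invariants (see Lemma 3.1). For $s\in S(E)$, let $\phi^*s$ be the unique element of $S(E')$ with $\operatorname{Br}_\phi(\phi^*s)\,s=s$. This makes $S$ a contravariant functor. On $\Pi$, the map $\phi^*$ is induced by precomposition.

A *pair* is $(E,s)$ with $s\in S(E)$. A morphism $(E',s')\to(E,s)$ is any homomorphism $\phi$ with $\phi^*s=s'$. Let $W(E,s)\le GL(E)$ be the automorphism group of $(E,s)$. Call the pair

* *reduced* if $s$ is not pulled back from a proper quotient of $E$;
* *faithful* if $s_\rho\ne0$ for some injective $\rho$.

Define
$$X_S=\operatorname*{colim}_{(E,s)}V_E,$$
with the quotient of the Zariski topologies, and write its points as $[E,s,v]$. Let $\mathcal O(X_S)$ be the graded algebra of functions $f:X_S\to k$ whose pullbacks $f_{E,s}$ to all the $V_E$ are polynomial.

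For a $k\mathcal C$-module $M$, let $V_S(M)\subseteq\operatorname{MaxSpec}R$ be the zero set of the kernel of $R\to\operatorname{Ext}^*(M,M)$. Put
$$M_{E,s}=\bigoplus_{\rho:E\hookrightarrow G_x}s_\rho M(x),\qquad V^+_{E,s}(M)=V_E^+\cap V_E(M_{E,s}).$$
The sum is over all $x$ and all injective $\rho$, and $E$ acts on each summand through $\rho$.

An *F-isomorphism* is a ring map whose kernel consists of nilpotents and whose image contains a $p$-power of every element of the target. It induces a homeomorphism of spectra.

### 1.3. New results

**Theorem A (stratification).** *Let $\mathcal C$ be any finite EI category.*

1. *There is an F-isomorphism $R\to\mathcal O(X_S)$, which induces a homeomorphism*
$$\operatorname{MaxSpec}R\cong X_S=\bigsqcup_{(E,s)}V_E^+/W(E,s).$$
*The union runs over the finitely many isomorphism classes of reduced pairs, and its pieces are locally closed subspaces.*
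2. *For every module $M$, the variety $V_S(M)$ is the closure of the union of the images of the sets $V^+_{E,s}(M)$, over all faithful pairs.*
3. *Suppose every faithful pair is reduced, as is the case when $k\mathcal C$ is Gorenstein. Then, with the indexing of (1),*
$$V_S(M)=\bigsqcup_{(E,s)}V^+_{E,s}(M)/W(E,s).$$

Xu's Theorem 5.1.5 is the case $S=\Pi$, $\mathcal C=G\propto\mathcal P$ of (3). In that case the reduced pairs correspond to the Quillen pairs $(E,C)$, where $E\le G$ and $C$ is a component of $\mathcal P^E$. The group $W(E,s)$ is the Weyl group, and $V_E(M_{E,s})=\bigcup_{x\in C}V_E(M(x))$. The closure in (2) cannot be omitted in general (Example 9.3).

**Theorem B.** *For any finite EI category, $R_{\rm red}$ is a finitely generated $k$-algebra if and only if every restriction of a reduced pair to a subgroup is reduced.*

This is a finite criterion, and it settles Snashall's problem for EI category algebras over $k$.

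**Theorem C.** *The following are equivalent.*

1. *$k\mathcal C$ is Gorenstein.*
2. *$H^*(\mathcal C,k)$ is a finitely generated algebra, and every $\operatorname{Ext}^*_{k\mathcal C}(M,N)$ is a finitely generated module over it.*
3. *$k\mathcal C$ satisfies (Fg).*

For the next statement, regard $c\in\Pi(E)$ as a full subcategory of $\mathcal C^E$, with its forgetful functor to $\mathcal C$. An object $\rho$ of $c$ is also a homomorphism $E\to\operatorname{Aut}_c(\rho)$. It therefore sends $v\in V_E$ to a point $\tilde v\in\operatorname{MaxSpec}H(c)$, which is independent of $\rho$ (see §8).

**Theorem D (two modules).** *Let $k\mathcal C$ be Gorenstein, let $(E,c)$ be reduced, and let $v\in V_E^+$. For all $M,N$, restriction induces an isomorphism of completions*
$$\operatorname{Ext}^*_{k\mathcal C}(M,N)^\wedge_{[E,c,v]}\;\cong\;\operatorname{Ext}^*_{kc}(M,N)^\wedge_{\tilde v}.$$
*Hence the support of $\operatorname{Ext}^*_{k\mathcal C}(M,N)$ over $H(\mathcal C)$ is*
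$$\bigsqcup_{(E,c)}\{v\in V_E^+:\tilde v\in\operatorname{supp}\operatorname{Ext}^*_{kc}(M,N)\}/W(E,c).$$

Section 9 applies these results to Xu's question and to tensor products.

### 1.4. Results used and sources of ideas

Let $G$ be a finite group and put $V_G=\operatorname{MaxSpec}H(G)$. We use the following classical facts; for (I1)–(I4) see [B, Chapters 4 and 5].

* **(I1)** (Evens, Venkov) $H(G)$ is finitely generated. For $K\le G$ and a $kK$-module $U$, the $H(G)$-module $H^*(K,U)$ is finite.
* **(I2)** [Q] Every point of $V_G$ is $\rho_*v$ with $\rho:E\to G$ injective and $v\in V_E^+$. Two such triples give the same point exactly when some isomorphism $\phi:E\to E'$ has $\phi v=v'$ and makes $\rho'\phi$ conjugate to $\rho$.
* **(I3)** [AS] $V_E(U)\cap V_{E'}=V_{E'}(U)$ for $E'\le E$, and $V_E(U\otimes U')=V_E(U)\cap V_E(U')$.
* **(I4)** (Serre) For a $p$-group $G$, let $e_G$ be the product of the Bocksteins $\beta\lambda$ over all $0\ne\lambda\in H^1(G,\mathbb F_p)$. If $G$ is not elementary abelian, then $e_G$ is nilpotent.
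* **(I5)** [Q, Appendix B] A finite map of finitely generated commutative $k$-algebras that is bijective on maximal ideals is an F-isomorphism.

Reduced pairs and the form of Theorem B are modelled on the work of Rector [R] and Henn–Lannes–Schwartz [HLS] on unstable algebras. The spectral sequence of §4 is a multiplicative form of the decomposition by chains in [Sl], built on Rezk's classifying diagram. Lifting $p$-powers through a bounded spectral sequence is Quillen's device. Brauer maps were used to stratify Hochschild cohomology in [PW], which essentially contains the group case of Theorem A(1) for $S=\mathrm{Bl}$.

## 2. The space $X_S$

**Lemma 2.1.**

1. *If $s_\rho\ne0$, then $s$ is pulled back from $E/\ker\rho$, and $(\phi^*s)_{\rho\phi}\neq0$ for every $\phi:E'\to E$.*
2. *Reduced pairs are faithful, and restrictions of faithful pairs to subgroups are faithful. There are finitely many faithful pairs up to isomorphism.*
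3. *Under (G), $\ker\rho$ is constant on each component of $\mathcal C^E$, and faithful pairs are reduced.*

*Proof.* (1) Write $\rho=\bar\rho\pi$ with $\pi:E\to E/\ker\rho$. Then $\operatorname{Br}_\pi(s)_{\bar\rho}=s_\rho\ne0$. So $\operatorname{Br}_\pi(s)\bar s\ne0$ for some $\bar s\in S(E/\ker\rho)$, which means $s=\pi^*\bar s$. The second assertion follows from $\operatorname{pr}((\phi^*s)_{\rho\phi})s_\rho=s_\rho$.

(2) This follows from (1) and the finiteness of $\mathcal C$.

(3) Let $\alpha:\rho\to\rho'$ and $g\in\ker\rho$. Then $\rho'(g)$ is a $p$-element stabilizing $\alpha$, so it is trivial. By symmetry $\ker\rho=\ker\rho'$. If $s$ is pulled back from a proper quotient, then $s_\rho\ne0$ for some non-injective $\rho$, by (1). Since $s$ lies in a single component, it is not faithful. ∎

For $v\in V_E$, let $E_v$ be the smallest subgroup with $v\in V_{E_v}$. It is the image of the map $\operatorname{Hom}_{\mathbb F_p}(k,\mathbb F_p)\to E$ defined by $v$. Hence $\phi(E_v)=E'_{\phi v}$ for every $\phi:E\to E'$. Applying this to $\phi-1$ for $\phi\in GL(E)$ shows that $GL(E)$ acts freely on $V_E^+$.

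**Lemma 2.2 (normal form).** *Every point of $X_S$ is $[E,s,v]$ with $(E,s)$ reduced and $v\in V_E^+$. This triple is unique up to isomorphism.*

*Proof.* Every pair surjects onto a reduced pair. Suppose $\pi_i:(E,s)\to(E_i,s_i)$, for $i=1,2$, are two such surjections. For any section $\sigma$ of $\pi_1$, the map $\pi_2\sigma$ is a morphism of pairs. It is injective because $(E_1,s_1)$ is reduced.

Every $g\notin\ker\pi_1$ lies in the image of some section, so $g\notin\ker\pi_2$. By symmetry the kernels coincide, and $\pi_2\sigma$ identifies the two quotients.

Given $(E,s,v)$, restrict $s$ to $E_v$ and pass to the reduced quotient. This gives a triple of the required kind representing the same point. A morphism $\phi:(E,s)\to(E',s')$ maps $E_v$ onto $E'_{\phi v}$, so $v$ and $\phi v$ yield isomorphic triples. ∎

Sending a block to its component defines a map $X_{\rm Bl}\to X_\Pi$. Under (G) it preserves normal forms, by Lemma 2.1. Since $GL(E)$ acts freely on $V_E^+$, we obtain:

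> **(2.1)** Assume (G). The fibre of $X_{\rm Bl}\to X_\Pi$ over a normal form $[E,c,v]$ consists of the distinct points $[E,b,v]$, where $b$ runs over the blocks of $kc$.

Write $X=X_S$. List the reduced pairs, up to isomorphism, as $(E_1,s_1),\dots,(E_m,s_m)$ in order of nondecreasing rank. Put $W_i=W(E_i,s_i)$. Let $X_i$ be the union of the images of $V_{E_1},\dots,V_{E_i}$, with $X_0=\emptyset$. By Lemma 2.2, $X_i\setminus X_{i-1}$ is in bijection with $V_{E_i}^+/W_i$, and $V_{E_i}\setminus V_{E_i}^+$ maps into $X_{i-1}$.

For any pair $(E,s)$, the preimage of $X_i$ in $V_E$ is the union of those $V_{E'}$, with $E'\le E$, for which $(E',s|_{E'})$ maps to some $(E_j,s_j)$ with $j\le i$. So $X_i$ is closed. Likewise, the preimage of a normal form $[E_j,s_j,v]$ is the union of the sets $\phi^{-1}(v)$, over all $E'\le E$ and morphisms $\phi:(E',s|_{E'})\to(E_j,s_j)$. So points are closed.

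Call a function on a closed subset of $V_E$ *admissible* if some $p$-power of it is the restriction of a polynomial. This can be checked on a finite closed cover. Indeed, suppose polynomials $f_1,f_2$ agree on $Y_1\cap Y_2$. By the Nullstellensatz, $f_1^q-f_2^q=a_1-a_2$ for some $p$-power $q$ and polynomials $a_i$ vanishing on $Y_i$. Then $f_1^q-a_1$ agrees with $f_i^q$ on $Y_i$.

Call a function on a closed subset of $X$ admissible if all its pullbacks are. By the description of the preimages of $X_i$, admissibility on $X_i$ can be checked on $V_{E_1},\dots,V_{E_i}$.

**Lemma 2.3.** *If $Z\subseteq X$ is closed and $f:Z\to k$ is admissible, then some $p$-power of $f$ extends to an element of $\mathcal O(X)$.*

*Proof.* Suppose $f$ has been extended admissibly to $Z\cup X_{i-1}$. Let $Y$ be the preimage of this set in $V_{E_i}$. It is closed and $W_i$-stable, and it contains $V_{E_i}\setminus V_{E_i}^+$. Choose a polynomial $g$ and a $p$-power $q$ with $g|_Y=f^q$.

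Write $|W_i|=p^an$ with $p\nmid n$. Take the elementary symmetric function of degree $p^a$ in the translates $wg$, for $w\in W_i$, and divide it by $\binom{p^an}{p^a}$, which is nonzero in $k$. The result is $W_i$-invariant and restricts to $f^{qp^a}$ on $Y$. Its pointwise $qp^a$-th root extends $f$ admissibly to $Z\cup X_i$.

After $m$ steps $f$ is defined on $X$. A single $p$-power of it is polynomial on all the $V_{E_i}$, and hence on every $V_E$. ∎

Extending by zero on $X_{i-1}$ gives a special case:

> **(2.2)** If $g\in k[V_{E_i}]^{W_i}$ vanishes outside $V_{E_i}^+$, then some $p$-power of $g$ is the pullback of an element of $\mathcal O(X)$.

**Proposition 2.4.** *Evaluation is a homeomorphism $X\to\operatorname{MaxSpec}\mathcal O(X)$. Each map $V_{E_i}^+/W_i\to X_i\setminus X_{i-1}$ is also a homeomorphism.*

*Proof.* Elements of $\mathcal O(X)$ have closed zero sets. If $Z$ is closed and $\xi\notin Z$, apply Lemma 2.3 to $Z\cup\{\xi\}$ to obtain a function that is $0$ on $Z$ and $1$ at $\xi$. Thus evaluation is a topological embedding.

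Let $\mathfrak m$ be a maximal ideal, and let $I_i$ be the ideal of functions vanishing on $X_i$. Choose $i$ and $h$ with $I_i\subseteq\mathfrak m$ and $h\in I_{i-1}\setminus\mathfrak m$. Consider the pullback map
$$(\mathcal O(X)/I_i)[h^{-1}]\to k[V_{E_i}]^{W_i}[h^{-1}].$$
It is injective, since $hf\in I_i$ whenever $f$ vanishes on $V_{E_i}$. Applying (2.2) to the products $hg$, for $g\in k[V_{E_i}]^{W_i}$, shows that it is an F-isomorphism. Hence $\mathfrak m$ comes from a point of $V_{E_i}$.

Finally, a closed $W_i$-stable subset of $V_{E_i}^+$ is cut out by invariant polynomials vanishing outside $V_{E_i}^+$. By (2.2), its image is closed in $X_i\setminus X_{i-1}$. ∎

## 3. Three lemmas on finite groups

The class $e_E$ of (I4) restricts to zero on proper subgroups and is not a zero divisor in $H^*(E,k)$. Its nonvanishing locus is $V_E^+$. For the trivial group, $e_E=1$.

**Lemma 3.1.** *For a finite $E$-set $\Omega$, inclusion and $\operatorname{pr}$ induce inverse isomorphisms*
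$$H^*(E,k)[e_E^{-1}]\otimes k\Omega^E\;\cong\;H^*(E,k\Omega)[e_E^{-1}].$$
*Consequently, $\operatorname{pr}_*:H^*(E,k\Omega)\to H^*(E,k)\otimes k\Omega^E$ respects cup products for every equivariant pairing $k\Omega_1\otimes k\Omega_2\to k\Omega_3$ that carries $k\Omega_1^E\otimes k\Omega_2^E$ into $k\Omega_3^E$.*

*Proof.* By Shapiro's lemma, a nontrivial orbit contributes the cohomology of a proper subgroup, which $e_E$ annihilates. The inclusions respect products, so their inverses do after localization. Since $e_E$ is not a zero divisor, this also holds before localization. ∎

The next lemma is a localized form of the nilpotence theorem of Quillen–Venkov and Carlson.

**Lemma 3.2.** *Let $G$ act on a finite-dimensional algebra $B$, and let $w\in H^*(G,B)$ be homogeneous. If $w$ becomes nilpotent in $H^*(E,B)[e_E^{-1}]$ for every $E\le G$, then $w$ is nilpotent.*

*Proof.* Use induction on $|G|$. Restriction to a Sylow subgroup is injective, so we may assume that $G$ is a nontrivial $p$-group. After replacing $w$ by a power, we may assume that it restricts to zero on all proper subgroups.

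Let $0\ne\lambda\in H^1(G,\mathbb F_p)$. Then $w$ lies in the first step of the Lyndon–Hochschild–Serre filtration for $\ker\lambda$. The second step is $\beta\lambda\cdot H^*(G,B)$ by the Quillen–Venkov argument [QV], which uses only the periodicity of $H^*(\mathbb Z/p,-)$. So $\beta\lambda$ divides $w^2$.

It follows that the central element $e_G$ divides a power of $w$. If $G$ is not elementary abelian, (I4) finishes the proof. Otherwise $e_G^aw^b=0$ for some $a,b$ by hypothesis, and again $w$ is nilpotent. ∎

The following is a version of Duflot's localization, with coefficients and at closed points.

**Lemma 3.3.** *Let $E\le G$, $C=C_G(E)$ and $v\in V_E^+$. Let $v_C\in V_C$ and $v_G\in V_G$ be the images of $v$. For every $kG$-module $U$, restriction induces an isomorphism*
$$H^*(G,U)^\wedge_{v_G}\cong H^*(C,U)^\wedge_{v_C}.$$

*Proof.* Complete all $H(G)$-modules at $v_G$. For $K\le G$, (I1) shows that $H^*(K,U)^\wedge$ is the direct sum of its completions at the points of $V_K$ above $v_G$. Let $\epsilon\in H(C)^\wedge$ be the idempotent belonging to $v_C$.

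Let $g\notin C$ and put $K=C\cap{}^gC$. We claim that $\operatorname{res}_K(\epsilon)\operatorname{res}_K({}^g\epsilon)=0$. Otherwise both factors equal $1$ at some point above $v_G$. By (I2) this point is $\rho_*v$ for some $\rho:E\to K$, and both $\rho$ and $g^{-1}\rho g$ are $C$-conjugate to the inclusion of $E$. Since $C$ centralizes $E$, both equal the inclusion. This forces $g\in C$, a contradiction.

The Mackey formula now gives $\epsilon\operatorname{res}\operatorname{tr}(y)=y$ for all $y\in\epsilon H^*(C,U)^\wedge$. Taking $U=k$ and $y=\epsilon$ shows that $\operatorname{tr}(\epsilon)$ has value $1$ at $v_G$. It is therefore a unit of the local ring $H(G)^\wedge$.

Frobenius reciprocity gives $\operatorname{tr}(\epsilon\operatorname{res}z)=\operatorname{tr}(\epsilon)z$. Thus $z\mapsto\epsilon\operatorname{res}z$ is both surjective and injective. ∎

## 4. A bounded multiplicative spectral sequence

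Let $F:\mathcal C\to\mathcal A$ be a functor to a $k$-linear category with finite-dimensional morphism spaces. For a string $\sigma=(x_0\leftarrow\dots\leftarrow x_n)$ in $\mathcal C$, put $U(\sigma)=\mathcal A(Fx_n,Fx_0)$.

The spaces $\prod_\sigma U(\sigma)$, with the Hochschild coboundary and cup product, form the Hochschild–Mitchell cochain algebra. Write $\mathbb H^*(\mathcal C,F)$ for its cohomology. It is invariant under equivalences of $\mathcal C$.

For a module $M$, we have $\mathbb H^*(\mathcal C,M)=\operatorname{Ext}^*_{k\mathcal C}(M,M)$. For the functor $\mathrm{lin}$ from $\mathcal C$ to its $k$-linearization, we have $\mathbb H^*(\mathcal C,\mathrm{lin})=HH^*(k\mathcal C)$. The ring maps of §1 come from the coefficient maps
$$k\to k\mathcal C(x_n,x_0)\to\operatorname{Hom}_k(M(x_n),M(x_0)),$$
the first of which sends $1$ to the composite of $\sigma$.

Let $\mathcal C_n$ be the groupoid of strings of length $n$, and let $G_\sigma\le\prod_iG_{x_i}$ be the automorphism group of $\sigma$. For a single morphism $\alpha:x\to y$,
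$$G_\alpha=\{(h,g)\in G_y\times G_x:h\alpha=\alpha g\}.$$
Let $\delta$ be the greatest length of a string of non-isomorphisms. It is finite because $\mathcal C$ is finite and EI.

**Proposition 4.1.** *There is a multiplicative spectral sequence*
$$D_1^{n,t}=\bigoplus_{[\sigma]\in\pi_0\mathcal C_n}H^t(G_\sigma,U(\sigma))\Longrightarrow\mathbb H^{n+t}(\mathcal C,F),$$
*natural in $\mathcal C$ and the coefficients, with $D_2^{n,*}=0$ for $n>\delta$.*

*Proof.* Let $D^{n,t}=C^t(\mathcal C_n,U)$ be the standard cochains of the groupoid $\mathcal C_n$ with coefficients in $U$. Use the Hochschild coboundary in the $n$-direction. To multiply two cochains, pull them back along the front and back faces of a string, take their cup product, and compose in $\mathcal A$. With the usual signs, $\operatorname{Tot}D$ is a differential graded algebra. Projection to the row $t=0$ is a map of differential graded algebras.

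The row $D^{*,t}$ is the Hochschild–Mitchell complex of the category of strings of $t$ isomorphisms in $\mathcal C$. The constant-string functor from $\mathcal C$ to this category is an equivalence. Hence the cosimplicial vector space $t\mapsto H^*(D^{*,t})$ is constant, and the projection to $t=0$ is a quasi-isomorphism. Filtering by $n$ gives the spectral sequence.

For fixed $t$, the complex $D_1^{*,t}$ comes from a cosimplicial vector space. Inserting an identity in position $i$ is an equivalence from $\mathcal C_{n-1}$ onto the union of the components of $\mathcal C_n$ whose $i$-th arrow is invertible. So the normalized complex involves only strings of non-isomorphisms, and it vanishes above degree $\delta$. ∎

Write the edge map as $u\mapsto(u_x)$, with $u_x\in H^*(G_x,\operatorname{End}Fx)$. For a group it is an isomorphism, which we use as an identification.

Call a family $(u_x)$ *compatible* if
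$$u_y\,F(\alpha)=F(\alpha)\,u_x\quad\text{in }H^*(G_\alpha,\mathcal A(Fx,Fy))\tag{4.1}$$
for every $\alpha:x\to y$. Pullbacks to $G_\alpha$ are understood. The compatible families form $D_2^{0,*}$.

**Corollary 4.2.**

1. *A class $u\in\mathbb H^*(\mathcal C,F)$ is nilpotent if and only if all the $u_x$ are.*
2. *Let $F=\underline k$ or $F=\mathrm{lin}$. A homogeneous compatible family, of even degree if $p$ is odd, has a $p$-power in the image of the edge map.*

*Proof.* (1) The kernel of the edge map is an ideal whose $(\delta+1)$-st power is zero.

(2) We show that the family $u$ is central in $D_1$. Let $\sigma$ be a string from $x$ to $y$. If $F=\underline k$, apply (4.1) to the composite of $\sigma$. It shows that $u_x$ and $u_y$ agree on $G_\sigma$, so graded commutativity gives centrality.

Let $F=\mathrm{lin}$. By Shapiro's lemma, $H^*(G_\sigma,k\mathcal C(x,y))$ is spanned by the classes $\operatorname{tr}_K^{G_\sigma}(a\alpha)$. Here $\alpha\in\mathcal C(x,y)$, the group $K$ is its stabilizer, and $a\in H^*(K,k)$. Since $K$ maps to $G_\alpha$, Frobenius reciprocity and (4.1) give
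$$u_y\operatorname{tr}(a\alpha)=\operatorname{tr}(a\,u_y\alpha)=\operatorname{tr}(a\,\alpha u_x)=\operatorname{tr}(a\alpha)\,u_x.$$

Any power $w$ of $u$ that survives to $D_r$ is therefore central there, so $d_r(w^p)=pw^{p-1}d_rw=0$. Hence $u^{p^\delta}$ is a permanent cycle. ∎

## 5. Proof of Theorem A(1)

By §2, it suffices to construct the F-isomorphism.

**Step 1: the map.** For $u\in HH(\mathcal C)$ and $\rho:E\to G_x$, put
$$\Theta_E(u)_\rho=\operatorname{pr}_*(\rho^*u_x)\in H(E)\otimes kC_{G_x}(\rho E).$$
A morphism $\alpha:\rho\to\rho'$ gives a homomorphism $(\rho',\rho):E\to G_\alpha$. Pull (4.1) back along it and apply Lemma 3.1. This shows that we have a ring map
$$\Theta_E:HH(\mathcal C)\to H(E)\otimes Z(k\mathcal C^E).$$
For $u\in H(\mathcal C)$, the element $\Theta_E(u)_\rho$ is $\rho^*u_x\otimes1$, and $\rho^*u_x$ depends only on the component of $\rho$. So in both cases, for $u\in R$, there are unique polynomials $\hat u_{E,s}\in k[V_E]$ with
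$$\Theta_E(u)\equiv\sum_{s\in S(E)}\hat u_{E,s}\otimes s\quad\text{modulo nilpotents}.\tag{5.1}$$

Let $\phi:E'\to E$. Projecting first to $E'$-fixed and then to $E$-fixed basis elements is the same as projecting directly to $E$-fixed ones. Therefore
$$(\phi^*\otimes1)\Theta_E=(1\otimes\operatorname{Br}_\phi)\Theta_{E'}.$$
This gives $\hat u_{E,s}(\phi v)=\hat u_{E',\phi^*s}(v)$. We obtain a graded ring map $R\to\mathcal O(X_S)$, $u\mapsto\hat u$.

**Step 2: the kernel.** Let $u$ be homogeneous with $\hat u=0$. By (5.1) and Lemma 3.1, each $u_x$ satisfies the hypothesis of Lemma 3.2. So every $u_x$ is nilpotent, and $u$ is nilpotent by Corollary 4.2(1).

**Step 3: groups.** Let $\mathcal C=G$. The algebra $\mathcal O(X_S)$ embeds in $\prod_ik[V_{E_i}]$. By (I1) and Lemma 2.1, both $R$ and $\mathcal O(X_S)$ are finite over $H(G)$. By Step 2, the map $X_S\to\operatorname{MaxSpec}R$ is then surjective. By (I5), it remains to prove that it is injective. For $S=\Pi$, this is (I2).

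For $S=\mathrm{Bl}$, by (2.1) it suffices to separate $[E,b,v]$ from $[E,b',v]$. Here $E\le G$, $v\in V_E^+$, and $b\neq b'$ are blocks of $kC$, where $C=C_G(E)$.

Define $\theta:H^*(C,kG)\to kC$ by restricting to $E$, applying $\operatorname{pr}_*$, and evaluating at $v$. Odd-degree classes go to zero if $p$ is odd. This map factors through $H^*(C,kG)/\mathfrak m_{v_C}H^*(C,kG)$, and $H^*(G,kG)$ surjects onto that quotient by Lemma 3.3.

Since $\theta(b)=b$, some $u\in HH(G)$ has $\theta(\operatorname{res}u)=b$. Then $\hat u$ equals $1$ at $[E,b,v]$ and $0$ at $[E,b',v]$.

**Step 4: gluing.** Return to general $\mathcal C$, and let $f\in\mathcal O(X_S)$ be homogeneous. The category $G_x^E$ is a full subcategory of $\mathcal C^E$, and restricting central elements to it commutes with the Brauer maps. So $f$ pulls back to the corresponding space for $G_x$.

By Step 3, after replacing $f$ by a $p$-power, there are homogeneous classes $u_x$, all of the same degree, with
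$$\operatorname{pr}_*(\rho^*u_x)\equiv\sum_{s}f_{E,s}\otimes s_\rho\quad\text{modulo nilpotents}\tag{5.2}$$
for every $\rho:E\to G_x$. They lie in $H(G_x)$ or $HH(G_x)$, according to $S$.

We claim that $(u_x^q)$ is compatible for every sufficiently large $p$-power $q$. Granting this, Corollary 4.2(2) gives $u\in R$ whose edge image is a $p$-power of $(u_x)$. By (5.1) and (5.2), $\hat u$ is then a $p$-power of $f$. Since Frobenius is additive, this finishes the proof.

To prove the claim, fix $\alpha:x\to y$.

*Case $S=\Pi$.* For $E\le G_\alpha$, the two projections of $E$ are joined by $\alpha$ in $\mathcal C^E$. By (5.2), the class $u_y-u_x\in H(G_\alpha)$ is nilpotent on every such $E$. It is nilpotent by Lemma 3.2, so $u_y^q=u_x^q$ on $G_\alpha$ for large $q$.

*Case $S=\mathrm{Bl}$.* Put $\Omega=\mathcal C(x,y)$, $K=G_y\times G_x$ and $B=\operatorname{End}_k(k\Omega)$. Left and right multiplication give $K$-equivariant maps
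$$\mathsf L:kG_y\to B,\qquad \mathsf R:kG_x\to B.$$
The first is a homomorphism, the second is an anti-homomorphism, and their images commute. Hence the classes $a=\mathsf L_*u_y$ and $a'=\mathsf R_*u_x$ commute in $H^*(K,B)$. Moreover $a^q=\mathsf L_*(u_y^q)$ and $a'^q=\mathsf R_*(u_x^q)$.

Let $E\le K$ have projections $\rho'$ and $\rho$, so that $\Omega^E=\mathcal C^E(\rho,\rho')$. Lemma 3.1, applied to the matrix units of $B$, gives a ring isomorphism
$$H^*(E,B)[e_E^{-1}]\cong H^*(E,k)[e_E^{-1}]\otimes\operatorname{End}_k(k\Omega^E).$$
Apply the same lemma to $kG_y$ and $kG_x$. It shows that $a$ becomes left multiplication by $\operatorname{pr}_*(\rho'^*u_y)$, and $a'$ becomes right multiplication by $\operatorname{pr}_*(\rho^*u_x)$.

Every block $s$ of $k\mathcal C^E$ is central, so left multiplication by $s_{\rho'}$ equals right multiplication by $s_\rho$ on $k\Omega^E$. By (5.2), $a-a'$ therefore becomes a difference of two commuting nilpotents.

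Lemma 3.2 now shows that $a-a'$ is nilpotent, so $a^q=a'^q$ for large $q$. Restrict to $G_\alpha$ and apply the $G_\alpha$-map $B\to k\Omega$ given by evaluation at $\alpha$. The result is $u_y^q\alpha=\alpha u_x^q$, as claimed. ∎

## 6. Finite generation

**Proof of Theorem B.** Suppose restrictions of reduced pairs are reduced. Let $r$ be the largest rank of a reduced pair. For $E$ of rank $n\le r$, consider the following power of the Dickson polynomial:
$$P_E(T)=\prod_{\lambda\in\operatorname{Hom}(E,\mathbb F_p)}(T-\lambda)^{p^{r-n}}\in k[V_E][T].$$
It pulls back to $P_{E'}$ under every injection $E'\to E$.

Evaluate its coefficients on normal forms to obtain functions on $X_S$. For a reduced pair $(E,s)$, the hypothesis says that $(E_v,s|_{E_v},v)$ is a normal form for every $v\in V_E$. So these functions pull back to the coefficients of $P_E$ on all of $V_E$. Hence they lie in $\mathcal O(X_S)$.

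Every $\lambda$ is a root of $P_E$. Lifting $p$-powers of the coefficients to $R$, we obtain:

> **(6.1)** There is a finitely generated graded subalgebra $A\subseteq R$ over which $k[V_E]$ is finite for every reduced pair $(E,s)$.

Since $R_{\rm red}$ embeds in $\prod_ik[V_{E_i}]$, it is finite over $A$ and hence finitely generated.

Conversely, suppose $R_{\rm red}$ is finitely generated. Let $(E,s)$ be reduced, and let $A'$ be the image of $R$ in $k[V_E]$. Write $e\neq0$ for the image of $e_E$ in $k[V_E]$; it is $GL(E)$-invariant.

Let $f\in k[V_E]^{W(E,s)}$. By (2.2) and Theorem A(1), the element $ef^n$ is integral over $A'$ for every $n\ge0$. In particular all such $f$ are algebraic over $A'$, so $k(V_E)$ is a finite extension of the fraction field of $A'$. By Noether's finiteness theorem, the integral closure $\bar A$ of $A'$ in $k(V_E)$ is Noetherian.

Since $\bar A[f]\subseteq e^{-1}\bar A$, the element $f$ is integral over $\bar A$, and hence over $A'$. It follows that $k[V_E]$ is finite over $A'$. Thus $V_E\to X_S$ has finite fibres.

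If a restriction $(E',s|_{E'})$ were not reduced, the map $V_{E'}\to X_S$ would factor through a proper linear quotient. It would then have infinite fibres, a contradiction. ∎

**Proof of Theorem C.** (1)⇒(2). By Wang's theorem, (G) holds. By Lemma 2.1, faithful pairs and reduced pairs coincide and are closed under restriction. Choose $A\subseteq H(\mathcal C)$ as in (6.1).

Let $\sigma$ be a string and let $E\le G_\sigma$. The projections $E\to G_{x_i}$ lie in one component of $\mathcal C^E$. They therefore have the same kernel, which must be trivial. So $k[V_E]$ is finite over $A$.

The ring $H(G_\sigma)_{\rm red}$ embeds in the product of these $k[V_E]$, so it is finite over $A$. Since $H(G_\sigma)$ is Noetherian, it too is finite over $A$. By (I1), every column $D_1^{n,*}$ in Proposition 4.1 is a finite $A$-module, for any $F$.

The algebra $A$ acts through permanent cycles, so the differentials are $A$-linear. Only finitely many columns survive to $D_2$. Hence $\mathbb H^*(\mathcal C,F)$ is finite over $A$. Now take $F=\underline k$ and $F=M\oplus N$.

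(2)⇒(3). Every simple $k\mathcal C$-bimodule is $\operatorname{Hom}_k(M,N)$ for simple modules $M,N$. Hochschild cohomology with these coefficients is $\operatorname{Ext}^*(M,N)$. Induction on a bimodule composition series of $k\mathcal C$ shows that $HH^*(k\mathcal C)$ is finite over $H(\mathcal C)$, hence Noetherian. The action of $H(\mathcal C)$ on Ext factors through it, so (Fg) holds.

(3)⇒(1). Every algebra satisfying (Fg) is Gorenstein [EHSST, Theorem 2.5]. ∎

## 7. Proof of Theorem A(2) and (3)

Let $Y\subseteq X_S$ be the union of the images of the sets $V_{E,s}^+(M)$. For an injective $\rho:E\to G_x$, put
$$\Lambda_\rho=H^*(E,\operatorname{End}_kM(x))[e_E^{-1}].$$

**Part (2).** Let $u\in R$ be homogeneous. By Corollary 4.2(1) and Lemma 3.2, its image in $\operatorname{Ext}^*(M,M)$ is nilpotent if and only if its image in every $\Lambda_\rho$ is nilpotent.

By Lemma 3.1, its image in $\Lambda_\rho$ equals that of $\Theta_E(u)_\rho$. By (5.1), this is nilpotent exactly when, for every $s$, a lift of $\hat u_{E,s}$ to $H(E)$ is nilpotent in
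$$\operatorname{Ext}^*_{kE}(s_\rho M(x),s_\rho M(x))[e_E^{-1}].$$
That holds exactly when $\hat u_{E,s}$ vanishes on $V_E^+\cap V_E(s_\rho M(x))$.

So the radical of $\ker(R\to\operatorname{Ext}^*(M,M))$ and the ideal $\{u:\hat u|_Y=0\}$ have the same homogeneous elements. Both ideals are graded, the second because each $V_{E,s}^+(M)$ is stable under $k^\times$. They are therefore equal, and $V_S(M)=\overline Y$.

**Part (3).** The assertion about Gorenstein algebras is Lemma 2.1(3). Suppose faithful pairs are reduced. Each $V^+_{E,s}(M)$ is $W(E,s)$-stable, so by Lemma 2.2 the set $Y$ is the stated disjoint union. We must show that $Y$ is closed.

By Lemma 2.1(2) and (6.1), the map $V_E\to X_S$ is closed for each of the finitely many faithful pairs. It therefore suffices to show that the closure of $V_{E,s}^+(M)$ in $V_E$ maps into $Y$.

Let $\rho:E\to G_x$ be injective, and let $v$ lie in the closure of $V_E^+\cap V_E(s_\rho M(x))$. Put
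$$E'=E_v,\qquad s'=s|_{E'},\qquad \epsilon=s_\rho,\qquad \epsilon'=s'_{\rho|E'}.$$
Both $\epsilon$ and $\epsilon'$ are $E$-invariant idempotents of $kG_x$, and $\operatorname{pr}(\epsilon')\epsilon=\epsilon$. By Lemma 3.1, $\epsilon'\epsilon=\epsilon$ in $\Lambda_\rho$.

Thus an element of $H(E)$ that annihilates the identity of $\epsilon'M(x)$ also annihilates the identity of $\epsilon M(x)$ after $e_E$ is inverted. Hence
$$V_E^+\cap V_E(\epsilon M(x))\subseteq V_E(\epsilon'M(x)).$$
The right side is closed, so it contains $v$. By (I3), $v\in V_{E'}(\epsilon'M(x))$. Since $v\in V_{E'}^+$, we conclude that $[E,s,v]=[E',s',v]\in Y$. ∎

## 8. Proof of Theorem D

The category $c$ is finite EI and inherits (G). The tautological homomorphisms $\rho:E\to\operatorname{Aut}_c(\rho)$ define a functor $c\to c^E$. Since $c$ is connected, its image lies in a single component $\tilde c$. Thus $\tilde v=[E,\tilde c,v]$ is independent of $\rho$. This expression is a normal form by Lemma 2.1.

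Every object of $\tilde c$ is tautological. Indeed, suppose $\alpha$ maps a tautological object $\rho$ to an object $\psi:E\to\operatorname{Aut}_c(\rho')$. Then
$$\psi(g)\alpha=\alpha\rho(g)=\rho'(g)\alpha.$$
The elements $\psi(g)$ and $\rho'(g)$ commute, so $\rho'(g)^{-1}\psi(g)$ is a $p$-element stabilizing $\alpha$. By (G), $\psi=\rho'$. The same argument applies to morphisms in the other direction.

Take $F=M\oplus N$. Complete the spectral sequence for $\mathcal C$ at $\xi=[E,c,v]$, and the one for $c$ at $\tilde v$. By §6 the columns are finite modules over Noetherian rings, so completion is exact. Restriction induces a map between the completed spectral sequences, and their abutments have finite filtrations. It suffices to prove that this map is an isomorphism on $D_1$.

Fix a string $\sigma$ in $\mathcal C$. As shown in §6, elementary abelian subgroups of $G_\sigma$ project injectively to each $G_{x_i}$. By (I2) and Lemma 2.2, the points of $V_{G_\sigma}$ above $\xi$ are therefore the points $\rho_*v$ for which $\rho:E\to G_\sigma$ has its projections in $c$. Two such points coincide exactly when the homomorphisms are conjugate. So the completed $n$-th column for $\mathcal C$ is
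$$\bigoplus_{[\sigma,\rho]}H^*(G_\sigma,U(\sigma))^\wedge_{\rho_*v}.$$

The pairs $(\sigma,\rho)$ occurring here are exactly the strings of length $n$ in $c$. The automorphism group of such a string is $C_{G_\sigma}(\rho E)$.

Apply the same description to $c$ and $\tilde v$. Since $\tilde c$ contains only tautological objects, each string contributes exactly one point. So the completed $n$-th column for $c$ is
$$\bigoplus_{[\sigma,\rho]}H^*(C_{G_\sigma}(\rho E),U(\sigma))^\wedge_{\rho_*v}.$$
The map between the columns is restriction on each summand, which is an isomorphism by Lemma 3.3. Passing to the direct summand $\operatorname{Ext}^*(M,N)$ proves the first assertion.

A finite module is supported at a point exactly when its completion there is nonzero. The second assertion now follows from Theorem A(1). ∎

## 9. Consequences and examples

**Corollary E (Xu's question).** *Let $\mathcal C$ be connected and $k\mathcal C$ Gorenstein. Let $b_0$ be the block containing $\underline k$, and let $V_{b_0}$ be its Hochschild variety. Write $\operatorname{Br}_E$ for the Brauer map of $1\to E$.*

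1. *The fibre of $V_{b_0}\to X_\Pi$ over a normal form $[E,c,v]$ is the set of blocks of $kc$ occurring in $\operatorname{Br}_E(b_0)$.*
2. *This map is an isomorphism of reduced varieties if and only if $c\operatorname{Br}_E(b_0)$ is a single block for every reduced $(E,c)$.*
3. *For any $M$, the fibre of $V_{\rm Bl}(M)\to V_\Pi(M)$ over $[E,c,v]$ is the set of blocks $b$ of $kc$ with $v\in V_E(M_{E,b})$.*

*Proof.* The variety $V_{b_0}$ is the locus $\hat b_0=1$, and $\Theta_E(b_0)=1\otimes\operatorname{Br}_E(b_0)$. So (1) follows from (2.1), and (3) follows from (2.1) and Theorem A(3).

For (2), the action on $\underline k$ gives a retraction $b_0HH(\mathcal C)\to H(\mathcal C)$. If the map of varieties is bijective, the kernel of this retraction vanishes at every point, so it consists of nilpotents. The map is thus an isomorphism exactly when it is bijective. Now apply (1). ∎

**Corollary F.** *If every $G_x$ is a $p$-group, then $H(\mathcal C)_{\rm red}\cong HH(\mathcal C)_{\rm red}$, whether or not $k\mathcal C$ is Gorenstein.*

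*Proof.* The algebras $kC_{G_x}(\rho E)$ are local, so $\mathrm{Bl}=\Pi$. By Theorem A(1), the map $H(\mathcal C)_{\rm red}\to HH(\mathcal C)_{\rm red}$ is an F-isomorphism. An element in the kernel of its retraction has a $p$-power in $H(\mathcal C)_{\rm red}$. That power is zero, so the element is zero. ∎

The next result extends [X1, Theorem 5.2.6], where both modules are required to come from the ambient group.

**Corollary G.** *Let $k\mathcal C$ be Gorenstein, and suppose $N$ sends every morphism to an isomorphism. Then for every $M$, the pointwise tensor product satisfies*
$$V_\Pi(M\otimes N)=V_\Pi(M)\cap V_\Pi(N).$$

*Proof.* Let $(E,c)$ be reduced. The modules $\rho^*N(x)$, for $\rho\in c$, are all isomorphic to one module $N_0$. Hence $(M\otimes N)_{E,c}\cong M_{E,c}\otimes N_0$ and $V_E(N_{E,c})=V_E(N_0)$. Apply (I3) and Theorem A(3). ∎

In the examples, $\ell\ne p$ is a prime and $C_n$ is cyclic of order $n$.

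**Example 9.1 (the two varieties can differ for a transporter category).** Let $G=C_p\times C_\ell$. Let $\mathcal P$ be a free $G$-orbit with a greatest element adjoined. A skeleton of $G\propto\mathcal P$ has two objects $x,y$, with $G_x=1$ and $G_y=\mathcal C(x,y)=G$. Its algebra has centre $k$, so $b_0=1$.

For $E=C_p$, the inclusion $E\to G_y$ is the only object in its component. The algebra of that component is $kG$, which has $\ell$ blocks. So $X_\Pi$ is a line, while $V_{b_0}$ consists of $\ell$ lines through a point. Thus the agreement of the two varieties for principal blocks of groups [PW, L2] does not extend to transporter categories.

**Example 9.2 (the two cases of Theorem B differ).** Let $E=C_p^2$ and $G=E\times C_\ell$, and let $K<E$ have order $p$. Take objects $x,y,z$ with $G_x=G$, $G_y=1$, $\mathcal C(x,y)=K\backslash G$, and $z$ an adjoined terminal object. Then $H^*(\mathcal C,k)=k$.

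Let $\rho:E\to G$ be the inclusion, and let $b$ be a nonprincipal block of $kG$. In $\mathcal C^E$ there is no morphism from $\rho$ to $y$, and $b$ annihilates the morphism to $z$. So $b$, placed at $\rho$, is a block of $k\mathcal C^E$. The pair $(E,b)$ is reduced by Lemma 2.1(1).

The group $K$ acts trivially on $K\backslash G$, and $k[K\backslash G]\,b\ne0$. Hence $b|_K$ is nonzero at $y$, so $(K,b|_K)$ is not reduced. By Theorem B, $HH^*(k\mathcal C)$ is not finitely generated modulo nilpotents, although $\mathcal C$ has contractible classifying space.

**Example 9.3 (the closure in Theorem A(2) is needed).** Take two objects with $G_x=C_p^3$ and $G_y=\mathcal C(x,y)=C_p^2$. Let $G_x$ act on $\mathcal C(x,y)$ through the projection onto its first two coordinates. Then $\Pi(E)=\operatorname{Hom}(E,G_y)$, so $X_\Pi=k^2$.

Let $M(y)=0$, and let $M(x)$ be a Carlson module with variety $v_1v_3=v_2^2$. The union in Theorem A(2) is the projection of this cone, namely $\{v_1\ne0\}\cup\{0\}$. This set is not closed, and $V_\Pi(M)=k^2$.

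## References

[AS] G. S. Avrunin and L. L. Scott, *Quillen stratification for modules*, Invent. Math. 66 (1982), 277–286.

[B] D. J. Benson, *Representations and Cohomology II*, Cambridge University Press, 1991.

[Du] J. Duflot, *Localization of equivariant cohomology rings*, Trans. Amer. Math. Soc. 284 (1984), 91–105; erratum, 290 (1985), 857–858.

[EHSST] K. Erdmann, M. Holloway, N. Snashall, Ø. Solberg and R. Taillefer, *Support varieties for selfinjective algebras*, K-Theory 33 (2004), 67–87.

[HLS] H.-W. Henn, J. Lannes and L. Schwartz, *The categories of unstable modules and unstable algebras over the Steenrod algebra modulo nilpotent objects*, Amer. J. Math. 115 (1993), 1053–1106.

[L1] M. Linckelmann, *Quillen stratification for block varieties*, J. Pure Appl. Algebra 172 (2002), 257–270.

[L2] M. Linckelmann, *Hochschild and block cohomology varieties are isomorphic*, J. London Math. Soc. 81 (2010), 389–411.

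[PW] J. Pakianathan and S. Witherspoon, with an appendix by S. F. Siegel, *Quillen stratification for Hochschild cohomology of blocks*, Trans. Amer. Math. Soc. 358 (2006), 2897–2916.

[Q] D. Quillen, *The spectrum of an equivariant cohomology ring I, II*, Ann. of Math. 94 (1971), 549–602.

[QV] D. Quillen and B. B. Venkov, *Cohomology of finite groups and elementary abelian subgroups*, Topology 11 (1972), 317–318.

[R] D. L. Rector, *Noetherian cohomology rings and finite loop spaces with torsion*, J. Pure Appl. Algebra 32 (1984), 191–217.

[Sl] J. Słomińska, *Homotopy colimits on E-I-categories*, Lecture Notes in Math. 1474, Springer, 1991, 293–324.

[Sn] N. Snashall, *Support varieties and the Hochschild cohomology ring modulo nilpotence*, arXiv:0811.4506.

[SS] N. Snashall and Ø. Solberg, *Support varieties and Hochschild cohomology rings*, Proc. London Math. Soc. 88 (2004), 705–732.

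[W] R. Wang, *Gorenstein triangular matrix rings and category algebras*, arXiv:1412.8278.

[X1] F. Xu, *Support varieties for transporter category algebras*, arXiv:1105.4731.

[X2] F. Xu, *Hochschild and ordinary cohomology rings of small categories*, arXiv:0805.3295.

[X3] F. Xu, *Spectra of tensor triangulated categories over category algebras*, arXiv:1309.3349.
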